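\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}\def\CC{\mathbb C}\def\BB{\mathbb B}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fc{\mathfrak c}
\def\fh{\mathfrak h}\def\fm{\mathfrak m}\def\ft{\mathfrak t}
\def\su{\mathfrak{su}}\def\cD{\mathcal D}\def\cS{\mathcal S}
\def\Aut{\operatorname{Aut}}\def\Ad{\operatorname{Ad}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\id{\mathrm{id}}
\def\qed{{\hfill $\Box$}}
\def\pf{\noindent{\bf Proof: }}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf Proper Actions of Groups of Dimension Greater than $n^2/2+2n$
\medskip\\ on $n$-Dimensional Complex Manifolds}
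\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We classify the effective proper holomorphic actions of connected Lie groups $G$ of dimension $d_G>n^2/2+2n$ on connected complex manifolds of dimension $n\ge4$. Transitivity is not assumed. Apart from two linear symplectic models for each even $n$, every such action is built in a unique way from a complex space form and an action on a manifold of dimension less than $n/2$. The classification was previously known for $d_G\ge n^2+1$. We deduce explicit lists for $n\ge5$ and $n^2-2n+9\le d_G\le n^2$, and we determine all possible values of $d_G$ for every $n$.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$, and give its group $\Aut(M)$ of holomorphic automorphisms the compact-open topology. A subgroup $G\subset\Aut(M)$ acts {\it properly} if the map $(g,p)\mapsto(gp,p)$ from $G\times M$ to $M\times M$ is proper. In that case $G$ is a Lie group acting smoothly, the orbits $Gp$ are closed submanifolds, and the isotropy subgroups $G_p$ are compact (see the survey \cite{I4}). By Bochner's theorem \cite{Bo}, a compact group of automorphisms fixing a point is linear in suitable holomorphic coordinates near that point. Hence $G_p$ embeds in $U_n$ through its action on $T_p(M)$, and $d_G:=\dim G$ is at most $n^2+2n$.

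By a {\it pair} $(M,G)$ we always mean a connected complex manifold together with a connected subgroup of $\Aut(M)$ acting properly. Two pairs are {\it equivalent} if a biholomorphism between the manifolds conjugates one group onto the other.

Kaup \cite{Ka} proved that for $d_G=n^2+2n$ every pair is equivalent to $(X,G(X))$, where $X$ is one of $\BB^n$, $\CC^n$, $\CC\PP^n$ and $G(X)$ is the group of holomorphic isometries of its standard metric. Isaev \cite{I3}, building on \cite{IKra}, found all pairs with $n^2+2\le d_G<n^2+2n$, and proposed to continue down to $d_G=n^2-1$. The case $d_G=n^2+1$ was settled by Isaev and Kruzhilin \cite{IKru3}. All these actions are transitive.

For $d_G\le n^2$ transitivity can fail, and the results known to us carry extra hypotheses. Actions of $U_n$ and $SU_n$ were classified in \cite{IKru1}, \cite{IKru2}. If $M$ is Kobayashi-hyperbolic, then $\Aut(M)$ acts properly, and such manifolds with $d(M):=\dim\Aut(M)$ equal to $n^2$ or $n^2-1$ are known (see \cite{I1}, \cite{I2}, \cite{I4}). Homogeneous hyperbolic manifolds have been determined for $d(M)\ge n^2-6$ by Isaev (see \cite{I5}, \cite{I6}) and for $d(M)=n^2-7$, $n^2-8$ by Herrington \cite{He}.

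In this paper we treat all pairs with $n\ge4$ and
$$
d_G>n^2/2+2n .
$$
This range contains about $n^2/2$ values of $d_G$, whereas the range $d_G\ge n^2+1$ contains $2n$. In Section \ref{models} we construct a pair from a space form of dimension $k\ge3$ and certain data on a manifold $F$ of dimension $n-k$. In Section \ref{structure} we show that the construction gives every action whose generic isotropy subgroup has a standard $SU_k$ as a normal subgroup. Our main result, Theorem \ref{main}, then puts the pairs in the above range, with two exceptions for each even $n$, in one-to-one correspondence with such data for $k>n/2$. The appearance of $F$ in the answer is unavoidable, since any pair can be multiplied by a space form of large dimension.

When $F$ is a Riemann surface the data can be listed. This gives an explicit classification for $n\ge5$ and $n^2-2n+9\le d_G\le n^2$ (Theorem \ref{explicit}), and so solves the problem of \cite{I3} for $n\ge5$. It also removes, for $n\ge5$, the homogeneity assumption from the main theorem of \cite{I5} (Corollary \ref{hyp}). Finally, Theorem \ref{dims} describes the set of all values of $d_G$, with no restriction on $n$ or $d_G$.

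Several of our tools are borrowed. Lemma \ref{subgroups} follows the method of \cite{IKra} and \cite{IKru3}. The Lie algebra of $G$ is decomposed under the isotropy subgroup in \cite{IKru3} as well. Recovering a manifold from the fixed-point set of an isotropy subgroup is a classical device (see \cite{Br}), and the hypersurfaces $P$ below are the Sasakian space forms of \cite{T}. For $k=n-1$ many of our manifolds already occur in \cite{IKru1}, \cite{IKru2}, \cite{I1}, \cite{IKru3}. Theorem \ref{dims} is in the spirit of the gap theorems of \cite{Ma} for compact groups and of \cite{GIK} for Reinhardt domains.

\section{A family of proper actions}\label{models}

Fix $k\ge3$ and $\kappa\in\{-1,0,1\}$, and set $\varepsilon:=-\kappa(k+1)/k$. Let $X$ be $\BB^k$, $\CC^k$, $\CC\PP^k$ for $\kappa=-1,0,1$, respectively. Put $T:=\CC^*$ if $\kappa=0$ and $T:=U_1$ otherwise. We write $\langle v,v'\rangle:=v'^*v$ for column vectors $v,v'\in\CC^k$.

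We first define a real hypersurface $P\subset\CC^k\times\CC$, a point $x_0\in P$, and CR-automorphisms $\tau_t$ ($t\in\RR$) and $\delta_u$ ($u\in T$) of $P$. For $\kappa=1$ let
$$
P:=S^{2k+1},\quad x_0:=(0,1),\quad \tau_t(z,w):=e^{it}(z,w),\quad \delta_u(z,w):=(uz,w).
$$
For $\kappa\le0$ let
$$
\begin{array}{c}
P:=\{(z,w)\in X\times\CC:\Im w=\rho(z)\},\quad x_0:=(0,0),\\[1mm]
\tau_t(z,w):=(z,w+t),\quad \delta_u(z,w):=(uz,|u|^2w),
\end{array}
$$
where $\rho(z):=\frac12|z|^2$ if $\kappa=0$ and $\rho(z):=-\frac12\ln(1-|z|^2)$ if $\kappa=-1$. In each case the space of $\tau$-orbits is $X$. Denote by $o\in X$ the image of $x_0$.

Next we define a group $N$ of CR-automorphisms of $P$. For $\kappa=1$ it is $SU_{k+1}$. For $\kappa=0$ it consists of the maps
$$
(z,w)\mapsto\Bigl(Uz+b,\ w+i\langle Uz,b\rangle+\tfrac i2|b|^2+s\Bigr),\qquad U\in SU_k,\ b\in\CC^k,\ s\in\RR.
$$
For $\kappa=-1$ it consists of the maps
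$$
(z,w)\mapsto\Bigl(\frac{Az+b}{cz+d},\ w+i\operatorname{Ln}(cz+d)\Bigr),\qquad
\begin{pmatrix}A&b\\c&d\end{pmatrix}\in SU_{k,1},
$$
with all branches of the logarithm allowed. The group $N$ commutes with $\tau_t$ and is normalized by $\delta_u$. It is transitive on $P$, and the stabilizer of $x_0$ is $SU_k$. In particular, $N$ is connected and simply-connected. The maps $\gamma_t:=\delta_{e^{i\varepsilon t}}\tau_t$ lie in $N$, and the stabilizer of $o$ in $N$ is $SU_k\cdot\gamma_{\RR}$. The only fixed point of $SU_k$ in $X$ is $o$.

The Lie algebra of $N$ is $\fn=\su_k\oplus\CC^k\oplus\RR Z_0$, where $Z_0$ generates $\gamma_t$. For $\kappa=\pm1$ the vector $v\in\CC^k$ stands for the matrix $\left(\begin{smallmatrix}0&v\\-\kappa v^*&0\end{smallmatrix}\right)$. For $\kappa=0$ it generates the maps with $U=\id$, $b=tv$, $s=0$. In all cases the value of its fundamental vector field at $x_0$ is $(v,0)$. Set
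$$
\mu(v,v'):=vv'^*-v'v^*-\tfrac{2i}{k}\Im\langle v,v'\rangle\,\id\in\su_k .
$$
Matrix multiplication gives, for $A\in\su_k$,
\begin{equation}\label{br}
\begin{array}{c}
[A,v]=Av,\qquad [A,Z_0]=0,\qquad [Z_0,v]=i\varepsilon v,\\[1mm]
[v,v']=-\kappa\,\mu(v,v')+2\Im\langle v,v'\rangle Z_0 .
\end{array}
\end{equation}
Conjugation by $\delta_u$ sends $A,v,Z_0$ to $A,\,uv,\,|u|^2Z_0$.

A {\it datum} $\cD=(k,\kappa,F,\varphi,C,\Sigma)$ consists of $k$, $\kappa$ and the following objects.
\begin{itemize}
\item[(D1)] A connected complex manifold $F$ of dimension $l\ge0$ and a one-parameter group $\varphi_t$ of its automorphisms, with $\varphi_{2\pi}=\id$ if $\kappa=1$.
\item[(D2)] A connected Lie group $C$, continuously embedded as a subgroup in $T\times\Aut(F)$, whose action on $F$ through the second factor is proper. We require that $\sigma_t:=(e^{i\varepsilon t},\varphi_t)$ be a one-parameter subgroup of $C$ and that
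\begin{equation}\label{conj}
f\varphi_tf^{-1}=\varphi_{|u|^2t}\quad\hbox{for all }(u,f)\in C.
\end{equation}
\item[(D3)] A closed $C$-invariant smooth complex hypersurface $\Sigma\subset F$, possibly empty or disconnected, such that $\varphi_t$ fixes $\Sigma$ pointwise and acts on its normal bundle as $e^{it}$. For $\kappa\le0$ we require $\Sigma=\emptyset$.
\end{itemize}
Two data with the same $k,\kappa$ are {\it isomorphic} if there are a biholomorphism $h:F_1\to F_2$ and a number $s>0$, with $s=1$ unless $\kappa=0$, such that
$$
h\varphi^1_th^{-1}=\varphi^2_{st},\qquad C_2=\{(u,hfh^{-1}):(u,f)\in C_1\},\qquad h(\Sigma_1)=\Sigma_2 .
$$
Let $K\subset\Aut(F)$ be the projection of $C$. The kernel of $C\to K$ is a compact subgroup of $T$, so it is finite or equal to $U_1$. Thus $(F,K)$ is a pair, and
\begin{equation}\label{CK}
\dim C-d_K\in\{0,1\}.
\end{equation}

Given $\cD$, let $M^*$ be the quotient of $P\times F$ by the relation
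$$
[\tau_tx,y]=[x,\varphi_ty].
$$
This is the quotient by a free proper CR-action of $\RR$ or $\RR/2\pi\ZZ$ whose orbits are transverse to the complex tangent bundle $T^c(P)\oplus T(F)$. That bundle therefore induces an almost complex structure on $M^*$. The structure is integrable, since the invariant sections of $T^{1,0}(P)\oplus T^{1,0}(F)$ are closed under commutators. So $M^*$ is a complex manifold of dimension $n=k+l$ fibered over $X$. We identify the fiber over $o$ with $F$ by $y\mapsto[x_0,y]$. By (\ref{conj}), the formulas
$$
g[x,y]:=[gx,y],\qquad (u,f)[x,y]:=[\delta_ux,fy]
$$
define an action of $N\rtimes C$ on $M^*$ by fiber-preserving automorphisms. The elements $\gamma_t\in N$ and $\sigma_t\in C$ act in the same way.

Suppose that $\Sigma\ne\emptyset$. By Bochner's theorem $\Sigma$ is covered by invariant charts with coordinates $(\eta,b)\in\BB^1\times\BB^{l-1}$ in which $\varphi_t(\eta,b)=(e^{it}\eta,b)$. On the corresponding part of $M^*$ the map
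\begin{equation}\label{blow}
[x,(\eta,b)]\mapsto(\eta x,b)
\end{equation}
is the blow-up of $\BB^{k+1}\times\BB^{l-1}$ along $\{0\}\times\BB^{l-1}$. Near $\Sigma$, transition maps and elements of $K$ commute with $\varphi_t$. Hence they have the form $(\eta,b)\mapsto(\eta f_1(b),f_2(b))$ and descend under (\ref{blow}). Consequently, contracting to a point each of the projective spaces $\{[x,y]:x\in P\}$, $y\in\Sigma$, produces a complex manifold $M_{\cD}$ and a proper equivariant map $M^*\to M_{\cD}$. If $\Sigma=\emptyset$, we set $M_{\cD}:=M^*$. Let $G_{\cD}$ be the quotient of $N\rtimes C$ by the kernel of its action.

\begin{proposition}\label{model}\sl
{\rm(i)} The group $G_{\cD}$ acts properly on $M_{\cD}$, and
\begin{equation}\label{dim}
\dim G_{\cD}=k^2+2k-1+\dim C\le n^2+2n-2kl .
\end{equation}
{\rm(ii)} Two data with $k>l$ give equivalent pairs if and only if they are isomorphic.
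\end{proposition}

\pf (i) The group $G:=G_{\cD}$ is transitive on $X$. Since $\gamma_t$ acts as $\sigma_t$, the stabilizer $L$ of $o$ is the image of $SU_k\times C$. If $(U,(u,f))$ acts trivially, then $uU=\id$ and $f=\id$. So $SU_k\times C\to L$ has finite kernel. This gives the equality in (\ref{dim}), and the inequality follows from (\ref{CK}) and $d_K\le l^2+2l$. It also shows that $L$ acts properly on $F$.

Suppose that $m_\nu$ and $g_\nu m_\nu$ converge in $M^*$. Using local sections of $G\to X$, write $m_\nu=a_\nu y_\nu$ and $g_\nu m_\nu=b_\nu y'_\nu$ with convergent sequences $a_\nu,b_\nu\in G$ and $y_\nu,y'_\nu\in F$. The element $b_\nu^{-1}g_\nu a_\nu\in L$ takes $y_\nu$ to $y'_\nu$, so $g_\nu$ has a convergent subsequence. Thus the action on $M^*$ is proper. So is the action on $M_{\cD}$, because $M^*\to M_{\cD}$ is proper and surjective.

(ii) An isomorphism of data induces the equivalence $[x,y]\mapsto[\delta_{\sqrt s}\,x,hy]$. Conversely, let $\Psi$ be an equivalence between the pairs given by $\cD_1$ and $\cD_2$. Composing it with a group element, we may assume that $\Psi(y_1)=y_2$ for some $y_i\in F_i\setminus\Sigma_i$.

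The isotropy subgroup of $y_i$ contains $SU_{k_i}$ as a normal subgroup, which acts on the tangent space as on $\CC^{k_i}\oplus\CC^{l_i}$, trivially on the second summand. A subgroup of $U_n$ has at most one normal subgroup of this kind with $k>n/2$. Indeed, two different ones would commute, and by Schur's lemma their non-trivial summands would be orthogonal. Hence $k_1=k_2$ and $\Psi$ conjugates $SU_{k_1}$ onto $SU_{k_2}$. The induced automorphism of $SU_k$ preserves the standard representation, so it is inner. We may therefore assume that $\Psi$ commutes with $SU_k$.

Now $F_i$ is the fixed-point set of $SU_k$, so $\Psi$ restricts to a biholomorphism $h:F_1\to F_2$. The Lie algebra of $G_{\cD_i}$ is $\su_k\oplus\CC^k\oplus\operatorname{Lie}(C_i)$, so $C_i$ is the identity component of the centralizer of $SU_k$. On the summand $\CC^k$ the map $\Psi$ induces multiplication by some $\alpha\in\CC^*$. Since $(u,f)\in C_i$ acts on this summand as $u$, the map $\Psi$ conjugates $(u,f)\in C_1$ into $(u,hfh^{-1})\in C_2$. The last formula in (\ref{br}) gives $\kappa_1=|\alpha|^2\kappa_2$ and $h\varphi_t^1h^{-1}=\varphi^2_{|\alpha|^2t}$. Finally, $\Sigma_i$ is the fixed-point set of $N$. Thus the data are isomorphic.\qed

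\section{Actions with isotropy containing $SU_k$}\label{structure}

Call a subgroup $S\subset G_p$ a {\it standard} $SU_k$ if in some complex coordinates it acts on $T_p(M)$ as the group of all matrices $\operatorname{diag}(U,\id)$ with $U\in SU_k$.

If the orbit $Gp$ has maximal dimension, then the identity component $G_p^0$ acts trivially on $T_p(M)/T_p(Gp)$. Indeed, near $p$ the orbits form a foliation, and the differentials of its local first integrals are $G_p^0$-invariant and span the conormal space.

\begin{theorem}\label{str}\sl
Let $(M,G)$ be a pair and $p$ a point on an orbit of maximal dimension. Suppose that $G_p^0$ has a normal subgroup which is a standard $SU_k$ with $k\ge3$. Then $(M,G)$ is equivalent to $(M_{\cD},G_{\cD})$ for a datum $\cD$ with this value of $k$.
\end{theorem}

\pf We identify the given subgroup with $SU_k$. For $k\ge3$ the module $\CC^k$ is not isomorphic to its conjugate, so every real-linear $SU_k$-equivariant endomorphism of $\CC^k$ is a complex scalar. We use this repeatedly.

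\smallskip
{\it Step 1: the Lie algebra.} Let $\fg$ and $\fg_p$ be the Lie algebras of $G$ and $G_p$. The algebra $\fg_p$ is the sum of $\su_k$ and a commuting ideal. By the observation preceding the theorem, $\fg/\fg_p\simeq T_p(Gp)$ is the sum of $\CC^k$ and a trivial module. Hence
$$
\fg=\su_k\oplus V\oplus\fc,
$$
where $\fc$ is the centralizer of $\su_k$, and evaluation at $p$ identifies the submodule $V$ with $\CC^k\subset T_p(M)$. Let $C$ be the identity component of the centralizer of $SU_k$ in $G$. It is closed and acts on $V$ by a character $\chi:C\to\CC^*$. Put $\lambda:=d\chi$.

Write $V\otimes\CC=E\oplus\overline E$, where $E$ is the $(1,0)$-part. We claim that $[\overline E,\overline E]=0$. The irreducible module $\Lambda^2\overline E$ does not occur in $\fg\otimes\CC$ if $k\ge4$. For $k=3$ it occurs only as $E$. So in any case $[\overline E,\overline E]\subset E$. On the other hand, $\fg\otimes\CC$ acts on $M$ by holomorphic vector fields, and the elements whose fields vanish at $p$ form a subalgebra. This subalgebra contains $\overline E$ and meets $E$ only in $0$. The claim follows, and by conjugation $[E,E]=0$.

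Thus the bracket on $V$ factors through the map $v\wedge v'\mapsto vv'^*-v'v^*$ onto $\mathfrak u_k$. By Schur's lemma there are $a\in\RR$ and $Z\in\fc$ such that
\begin{equation}\label{VV}
[v,v']=a\,\mu(v,v')+2\Im\langle v,v'\rangle Z .
\end{equation}
Rescaling the identification of $V$ with $\CC^k$, we arrange that $a=-\kappa$ with $\kappa\in\{-1,0,1\}$. Summation over the cyclic permutations of $v_1,v_2,v_3\in V$ gives
$$
\sum[[v_1,v_2],v_3]=2\Bigl(\lambda(Z)-ia\,\frac{k+1}{k}\Bigr)\sum\Im\langle v_1,v_2\rangle\,v_3 .
$$
The last sum is non-zero for non-zero vectors with $v_2=iv_1$ and $v_3\perp v_1$. The Jacobi identity therefore yields $\lambda(Z)=i\varepsilon$. Applying $\Ad(c)$, $c\in C$, to (\ref{VV}), we also obtain
\begin{equation}\label{AdC}
\kappa|\chi(c)|^2=\kappa,\qquad \Ad(c)Z=|\chi(c)|^2Z .
\end{equation}
In particular, $\chi(C)\subset T$.

Comparison with (\ref{br}) shows that there is a homomorphism $\fn\to\fg$ which is the identity on $\su_k\oplus\CC^k$ and takes $Z_0$ to $Z$. It integrates to a homomorphism $j:N\to G$ extending the inclusion of $SU_k$. By (\ref{AdC}),
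\begin{equation}\label{norm}
c\,j(g)\,c^{-1}=j\bigl(\delta_{\chi(c)}\,g\,\delta_{\chi(c)}^{-1}\bigr),\qquad c\in C,\ g\in N.
\end{equation}
Since $G$ is connected, $G=j(N)C$.

\smallskip
{\it Step 2: the fiber.} Let $F$ be the component through $p$ of the fixed-point set of $SU_k$. By Bochner's theorem it is a closed complex submanifold of dimension $l=n-k$. The character of the $SU_k$-module $T_y(M)$ depends continuously on $y\in F$, hence is constant. So
\begin{equation}\label{tang}
T_y(M)\simeq\CC^k\oplus T_y(F)\quad\hbox{for all }y\in F.
\end{equation}
The closed subgroup $C$ preserves $F$ and acts on it properly. The map $c\mapsto(\chi(c),c|_F)$ is injective, since an element of its kernel fixes $p$ and acts trivially on $T_p(M)$.

Put $\varphi_t:=\exp(tZ)|_F=j(\gamma_t)|_F$. If $\kappa=1$, then $\gamma_{2\pi}\in SU_k$, so $\varphi_{2\pi}=\id$. Together with $\lambda(Z)=i\varepsilon$ and (\ref{AdC}), this proves (D1) and (D2). Form the manifold $M^*$ and define
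$$
\Phi:M^*\to M,\qquad \Phi[gx_0,y]:=j(g)y,\quad g\in N,\ y\in F.
$$
This map is well-defined, because $SU_k$ fixes $F$ pointwise and $\tau_tgx_0=g\gamma_tx_0$. It is smooth and, by (\ref{norm}), equivariant under $N\rtimes C$.

At $[x_0,y]$ the tangent space to $M^*$ is $\CC^k\oplus T_y(F)$. The differential of $\Phi$ is the identity on the second summand, and on the first it is the evaluation map $V\to T_y(M)$. The latter is $SU_k$-equivariant, so in terms of (\ref{tang}) it is a complex multiple of the inclusion of $\CC^k$. By equivariance, $\Phi$ is holomorphic. Moreover, it is locally biholomorphic at $[x,y]$ unless $y$ belongs to
$$
\Sigma:=\{y\in F:V\subset\fg_y\}.
$$
The set $\Sigma$ consists of the points of $F$ fixed by $j(N)$, so it is closed and $C$-invariant.

If $\Sigma\ne\emptyset$, then $V$ lies in the Lie algebra of a compact subgroup, and $\operatorname{ad}v$ is semisimple with imaginary eigenvalues for each $v\in V$. But for $v\ne0$ the restriction of $\operatorname{ad}v$ to $dj(\fn)$ is non-zero and nilpotent if $\kappa=0$, and has a non-zero real eigenvalue if $\kappa=-1$. Hence $\Sigma=\emptyset$ for $\kappa\le0$.

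\smallskip
{\it Step 3: injectivity.} Let $y\in F\setminus\Sigma$. The isotropy algebra of $y$ in $\fn$ is an $SU_k$-submodule that contains $\su_k$ but not $\CC^k$. It is thus $\su_k$ or $\su_k\oplus\RR Z_0$, and its derived algebra is $\su_k$. Suppose that $j(g)y=y'\in F$. Then $y'\notin\Sigma$, so $g$ normalizes $SU_k$ and therefore fixes $o$. Hence $g=U\gamma_t$ with $U\in SU_k$, which gives $y'=\varphi_ty$ and $[gx_0,y]=[x_0,y']$. By equivariance, $\Phi$ is injective on $\{[x,y]:y\notin\Sigma\}$.

\smallskip
{\it Step 4: the case $\kappa\le0$.} Here $\Phi$ is an equivariant open embedding. In particular, $G$ acts continuously on $M^*$ and on $X$. It remains to show that $\Phi(M^*)$ is closed.

Let $m_\nu=j(g_\nu)y_\nu$ converge to $m\in M$. By properness, the isotropy subgroups of all the points $m_\nu$ lie in one compact subset of $G$. So the orbits of $o$ under the groups $g_\nu SU_k\,g_\nu^{-1}$ lie in one compact subset of $X$. Such an orbit is the sphere through $o$ centered at $g_\nu o$, in the Euclidean or the Bergman metric. Hence the distances from $o$ to $g_\nu o$ are bounded. We are free to multiply $g_\nu$ on the right by elements of $SU_k\cdot\gamma_\RR$, changing $y_\nu\in F$ accordingly. Passing to a subsequence, we may thus assume that $g_\nu\to g\in N$. Then $j(g)^{-1}m=\lim y_\nu\in F$, so $m\in\Phi(M^*)$.

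\smallskip
{\it Step 5: the case $\kappa=1$.} Now $N=SU_{k+1}$ is compact, so $\Phi(M^*)=j(N)F$ is closed. Let $y\in\Sigma$, and consider an irreducible $N$-submodule of $T_y(M)$ with highest weight $(m_1,\dots,m_k,0)$. By the branching rule (see \cite{FH}), its restriction to $SU_k$ contains the modules with highest weights $(m_2,\dots,m_k,0)$ and $(m_1,\dots,m_k)$. By (\ref{tang}), each of them is trivial or standard. The first gives $m_3=\dots=m_k=0$. As $k\ge3$, the second then gives $m_2=0$ and $m_1\le1$. Hence $T_y(M)$ is the sum of $\CC^{k+1}$ and a trivial module.

By Bochner's theorem, $y$ has an $N$-invariant neighborhood equivariantly biholomorphic to $\BB^{k+1}\times\BB^{l-1}$. In this neighborhood $F$ consists of the points $((0,\eta),b)$, the set $\Sigma$ is given by $\eta=0$, and $\varphi_t$ multiplies $\eta$ by $e^{it}$. Thus (D3) holds, and over this neighborhood $\Phi$ is exactly the map (\ref{blow}).

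Therefore $\Phi$ induces a locally biholomorphic map $M_{\cD}\to M$ with closed image, and this map is surjective. It is injective by Step 3, since it sends the points of $\Sigma$ to distinct fixed points of $j(N)$ and all other points to non-fixed ones.

In both cases we have obtained an equivariant biholomorphism $M_{\cD}\to M$. Since $G=j(N)C$, it is an equivalence of pairs.\qed

\section{The case $d_G>n^2/2+2n$}

For even $n$ we denote by $Sp_{n/2}\subset U_n$ the compact symplectic group. Our main result is the following.

\begin{theorem}\label{main}\sl
Let $(M,G)$ be a pair with $n\ge4$ and $d_G>n^2/2+2n$. Then exactly one of the following holds:
\begin{itemize}
\item[\rm(i)] $(M,G)$ is equivalent to $(M_{\cD},G_{\cD})$ for a datum $\cD$ with $k>n/2$. The datum is unique up to isomorphism, and $d_G=k^2+2k-1+\dim C$.
\item[\rm(ii)] $n$ is even and $(M,G)$ is equivalent to $(\CC^n,H\ltimes\CC^n)$, where $H$ is $Sp_{n/2}$ or $e^{i\RR}Sp_{n/2}$. Here $d_G$ equals $n(n+5)/2$ or $n(n+5)/2+1$, respectively.
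\end{itemize}
\end{theorem}

By Proposition \ref{model}, every datum with $k>n/2$ and $k^2+2k-1+\dim C>n^2/2+2n$ does occur. We begin with the possible isotropy subgroups.

\begin{lemma}\label{subgroups}\sl
Let $n\ge4$, and let $H\subset U_n$ be a connected closed subgroup with $\dim H>n^2/2$. Then either $H$ has a normal subgroup which is a standard $SU_k$ with $k>n/2$, or $n$ is even and $H$ is conjugate to $Sp_{n/2}$ or $e^{i\RR}Sp_{n/2}$.
\end{lemma}

\pf We first show that an irreducible semisimple subalgebra $\ft\subset\mathfrak{sl}_k(\CC)$, other than $\mathfrak{sl}_k(\CC)$ and the conjugates of $\mathfrak{sp}_k(\CC)$, satisfies
\begin{equation}\label{small}
\dim\ft\le k(k-1)/2 .
\end{equation}
If $\ft$ is not simple, then $\CC^k=\CC^a\otimes\CC^b$ with $a,b\ge2$, and
$$
\dim\ft\le a^2+b^2-2\le k^2/4+2\le k(k-1)/2 .
$$
For simple $\ft$ we use the least dimensions of non-trivial representations (see \cite{OV}). They are $m$ for $\mathfrak{sl}_m$, for $\mathfrak{sp}_m$ ($m\ge4$ even) and for $\mathfrak{so}_m$ ($m\ge7$). They are $7,26,27,56,248$ for the exceptional algebras, whose dimensions are $14,52,78,133,248$. This gives (\ref{small}) for the orthogonal and exceptional algebras, and for $\mathfrak{sp}_m$ with $m<k$.

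There remains $\ft\simeq\mathfrak{sl}_m$ with $m<k$. By Weyl's formula, the dimension of an irreducible module increases with each coefficient of the highest weight. So $k$ is at least the dimension of the symmetric square, of the adjoint module ($m\ge3$), or of the exterior square ($m\ge4$). In each case $k\ge3m/2$, whence
$$
k(k-1)/2\ge m^2-1+(m-2)(m-4)/8\ge m^2-1-1/8 .
$$
Since $k(k-1)/2$ is an integer, (\ref{small}) follows.

Now split $\CC^n$ into $H$-irreducible subspaces of dimensions $n_i$. Let $k$ be the largest $n_i$ and $l:=n-k$. From $\dim H\le\sum n_i^2\le kn$ we get $k>n/2$, so $k\ge\max(3,l+1)$. The complexified Lie algebra of the image of $H$ in $U_k$ is the sum of an irreducible semisimple algebra $\ft$ and a center of dimension at most $1$.

If $\ft=\mathfrak{sl}_k(\CC)$, the Lie algebra of $H$ has an ideal that projects isomorphically onto $\su_k$. This ideal acts trivially on the orthogonal complement of $\CC^k$, since $k^2-1>l^2$. This is the first alternative.

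Otherwise $\dim H\le k(k+1)/2+1+l^2$. For $l\ge1$ we have
$$
n^2/2-\bigl(k(k+1)/2+1+l^2\bigr)=k(l-\tfrac12)-l^2/2-1\ge0,
$$
contrary to the hypothesis. So $l=0$. As $n(n-1)/2+1\le n^2/2$, inequality (\ref{small}) forces $\ft$ to be symplectic, which is the second alternative.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Choose $p$ on an orbit of maximal dimension. Since $\dim G_p\ge d_G-2n>n^2/2$, Lemma \ref{subgroups} applies to $H:=G_p^0$. Under its first alternative, Theorem \ref{str} and Proposition \ref{model} give (i).

Suppose that $H$ is $Sp_{n/2}$ or $e^{i\RR}Sp_{n/2}$. It acts trivially on $T_p(M)/T_p(Gp)$, so this space is zero. The orbit $Gp$ is then open and closed, and $G$ is transitive. Write $\fg=\fh\oplus\fm$, where $\fh$ is the Lie algebra of $H$ and $\fm\simeq T_p(M)$ is an $H$-invariant complement. Since $-\id\in H$, we have $[\fm,\fm]\subset\fh$. We will show that $[\fm,\fm]=0$.

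Let $\fm\otimes\CC=E\oplus\overline E$ as before. Then $[E,E]=0$. Indeed, for $H=Sp_{n/2}$ the adjoint module $S^2E$ does not occur in $\Lambda^2E$, and for $H=e^{i\RR}Sp_{n/2}$ the center of $H$ acts trivially on $\fh$ and with weight $2$ on $\Lambda^2E$. By conjugation, $[\overline E,\overline E]=0$.

Identify $\overline E$ with $E$ as $Sp_{n/2}$-modules by means of the symplectic form $\omega$. By Schur's lemma there are $a,b\in\CC$ such that, for $e,e'\in E$ and $f\in\overline E$,
$$
[[e,f],e']=a\bigl(\omega(e,e')f+\omega(f,e')e\bigr)+b\,\omega(e,f)e' .
$$
By the Jacobi identity this is symmetric in $e,e'$. Taking $e,e',f$ linearly independent, we get first $a=0$ and then $b=0$. Since $\fh\otimes\CC$ acts faithfully on $E$, we have $[E,\overline E]=0$.

Thus $\exp\fm$ is an abelian normal subgroup. All its orbits are open, so it is transitive. The subgroup $\{v\in\fm:\exp(v)p=p\}$ is discrete and $H$-invariant, hence zero. Therefore $v\mapsto\exp(v)p$ is a diffeomorphism $\CC^n\simeq\fm\to M$ that conjugates $H\ltimes\CC^n$ onto $G=\exp(\fm)H$. It is equivariant and its differential at $0$ is complex-linear, so it is holomorphic. This gives (ii).

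The two cases exclude each other, since in (ii) no isotropy subgroup has a normal subgroup isomorphic to $SU_k$ with $k\ge3$.\qed

\section{The case $n^2-2n+9\le d_G\le n^2$}

We will need the following one-parameter groups $\psi_s$ on Riemann surfaces:
\begin{itemize}
\item[(a)] $F=\{y\in\CC:\Im y\in I\}$, where $I\subset\RR$ is an open interval, possibly unbounded, and $\psi_s(y)=y+s$;
\item[(b)] $F=\CC^*$ and $\psi_s(y)=e^{\alpha s}y$, where $\Re\alpha\ne0$;
\item[(c)] $F$ is a rotation-invariant domain in $\CC\PP^1$ and $\psi_s(y)=e^{is}y$;
\item[(d)] $F=\CC^*/q^{\ZZ}$, where $0<|q|<1$, and $\psi_s(y)=e^{is}y$.
\end{itemize}
Whenever $\psi$ appears below, $(F,\psi)$ is of one of these four types.

\begin{theorem}\label{explicit}\sl
Let $(M,G)$ be a pair with $n\ge5$ and $n^2-2n+9\le d_G\le n^2$. Then either $n=6$ and the pair is one of the two in Theorem \ref{main}(ii), or it is equivalent to $(M_{\cD},G_{\cD})$, where $k=n-1$ and $\cD$ is one of the following data.

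\smallskip\noindent For $d_G=n^2-2$:
\begin{itemize}
\item[\rm(i)] $\kappa=0$, $F$ is any Riemann surface, and $\varphi$, $C$ are trivial. The pair is $(\CC^{n-1}\times F,\ SU_{n-1}\ltimes\CC^{n-1})$.
\end{itemize}
For $d_G=n^2-1$:
\begin{itemize}
\item[\rm(ii)] $F$ is any Riemann surface, $\varphi$ is trivial, and $C=U_1\times\{\id\}$. The pair is $(X\times F,\ G(X))$.
\item[\rm(iii)] $\kappa=0$, $\varphi$ is trivial, and $C=\{(e^{\beta s},\psi_s):s\in\RR\}$. Here $\beta\in\CC$ for types (a), (b), and $\beta\in i\QQ$ for types (c), (d).
\item[\rm(iv)] $\varphi_t=\psi_{rt}$ with $r\in\RR\setminus\{0\}$, and $C=\{\sigma_t:t\in\RR\}$. If $\kappa=-1$ and the type is (c) or (d), then $r\in\QQ$. If $\kappa=1$, the type is (c) or (d) and $r\in\ZZ$.
\end{itemize}
For $d_G=n^2$:
\begin{itemize}
\item[\rm(v)] $\varphi_t=\psi_{rt}$ with $r\in\RR$, and $C=\{(e^{\beta s+i\theta},\psi_s):s,\theta\in\RR\}$ with $\beta\in\RR$. Here $\beta=0$ unless $\kappa=r=0$ and the type is (a) or (b). If $\kappa=1$, then $r=0$ for types (a), (b), and $r\in\ZZ$ for types (c), (d).
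\item[\rm(vi)] $F=\CC/\Lambda$ for a discrete subgroup $\Lambda\subset\CC$, $\varphi_t(y)=y+\alpha t$ with $\alpha\in\CC$, and $C=\{(e^{\lambda(b)},\,y\mapsto y+b):b\in\CC\}$. Here $\lambda:\CC\to\CC$ is real-linear, $\lambda(\Lambda)\subset2\pi i\QQ$ and $\lambda(\alpha)=i\varepsilon$. If $\alpha\ne0$, then $\Re\lambda\equiv0$. If $\kappa=1$, then $2\pi\alpha\in\Lambda$.
\item[\rm(vii)] $\kappa=0$, $F=\{\Im y>0\}$, $\varphi_t(y)=y+rt$, and $C=\{(a^\beta,\,y\mapsto ay+b):a>0,\ b\in\RR\}$. Here either $r=0$ and $\beta\in\CC$, or $r=\pm1$ and $\Re\beta=1/2$.
\end{itemize}
In all cases $\Sigma=\emptyset$, except that one may also take $\Sigma=\{0\}$ in (iv) and (v) when $\kappa=r=1$, the type is (c) and $0\in F$. Every datum listed gives a pair of the stated dimension, and the action is transitive exactly in (vi) and (vii).
\end{theorem}

\pf Since $n^2-2n+9>n^2/2+2n$, Theorem \ref{main} applies. Its case (ii) lies in our range only for $n=6$. In case (i), formula (\ref{dim}) gives $d_G>n^2$ if $l=0$. If $2\le l<k$, then $kl\ge2(n-2)$, and (\ref{dim}) gives $d_G\le n^2-2n+8$. Hence $l=1$, $d_G=n^2-2+\dim C$, and $d_K\le\dim C\le2$.

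Suppose that $d_K=0$. Then $\varphi$ is trivial and $C$ is trivial or $U_1$. In the first case $\sigma_t$ is trivial, so $\kappa=0$. We obtain (i) and (ii).

Suppose that $d_K=1$. A Riemann surface with non-discrete automorphism group is the sphere, the plane, $\CC^*$, a torus, the disc, the punctured disc or an annulus (see \cite{FK}). Inspecting the one-parameter groups that act properly on these surfaces, we find $K=\psi_\RR$ for one of the types (a)--(d). Thus $\varphi_t=\psi_{rt}$ for some $r\in\RR$. For $\kappa=1$ the condition $\varphi_{2\pi}=\id$ gives the stated restrictions on $r$.

If $\dim C=1$, the kernel of $C\to K$ must be finite, which gives the rationality conditions in (iii) and (iv). For $r=0$ this kernel contains $\sigma_t$, so $\kappa=0$ and we have (iii). For $r\ne0$ we have $C=\sigma_\RR$, which is (iv). If $\dim C=2$, the kernel is $U_1$, and $|u|$ is a character $e^{\beta s}$ of $K$. This character is trivial if $K$ is compact or $\kappa\ne0$. By (\ref{conj}) it is also trivial if $r\ne0$. We obtain (v).

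Suppose that $d_K=2$. An isotropy subgroup of $K$ of positive dimension would contain all rotations of the tangent line, and then $d_K$ would be $1$ or $3$. So $K$ is transitive with finite isotropy. The kernel of $C\to K$ is finite, so $C$ is the image of the universal cover of $K$ under a map whose first component is a character.

If $K$ is abelian, then $F=\CC/\Lambda$ with $K$ acting by translations, and the character is $e^\lambda$. The kernel $e^{\lambda(\Lambda)}$ is finite exactly when $\lambda(\Lambda)\subset2\pi i\QQ$. The other conditions in (vi) restate (D1) and (D2).

Otherwise $K$ is the group of maps $y\mapsto ay+b$ with $a>0$, $b\in\RR$. It is torsion-free, and its left-invariant metrics have constant negative curvature. So $F$ is the upper half-plane with the usual action, and the character is $a^\beta$. By (\ref{conj}), $\varphi$ is normal in $K$ and thus consists of translations. Hence the first component of $\sigma_t$ is $1$, and $\kappa=0$. If $r\ne0$, then (\ref{conj}) means $|a^\beta|^2=a$, and an isomorphism of data makes $r=\pm1$. We obtain (vii).

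A non-empty $\Sigma$ requires $\kappa=1$ and a fixed point where $\varphi_t$ has derivative $e^{it}$. Up to the change $y\mapsto1/y$, this occurs only in the situation indicated.

Conversely, the listed data satisfy (D1)--(D3), so Proposition \ref{model} applies to them. Finally, $G_{\cD}$ is transitive exactly when $K$ is.\qed

\medskip
The manifolds in Theorem \ref{explicit} are easy to write down. If $\varphi$ is trivial, then $M_{\cD}=X\times F$. Suppose that $\varphi$ is non-trivial, and extend $\varphi_t$ to complex $t$ by the same formulas. For $\kappa\le0$ the map $[(z,w),y]\mapsto(z,\varphi_w(y))$ identifies $M_{\cD}$ with
$$
\begin{array}{ll}
\{(z,y)\in X\times\CC:\Im y-r\rho(z)\in I\}&\hbox{for type (a), and for (vii) with }I=(0,\infty),\\[1mm]
\{(z,y)\in X\times\CC\PP^1:e^{r\rho(z)}y\in F\}&\hbox{for type (c)},\\[1mm]
X\times F&\hbox{for types (b), (d), and for (vi)}.
\end{array}
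$$
For $\kappa=1$ and type (c), the manifold $M^*$ is the domain $\{|\zeta|^ry\in F\}$ in the quotient of $(\CC^n\setminus\{0\})\times\CC\PP^1$ by $(u\zeta,y)\sim(\zeta,u^ry)$, $u\in\CC^*$. The choice $\Sigma=\{0\}$ gives $\BB^n$, $\CC^n$ or $\CC\PP^n$. For $\kappa=1$ and type (d) or case (vi), $M_{\cD}$ is the quotient of $\CC^n\setminus\{0\}$ by a discrete subgroup of $\CC^*$.

\begin{corollary}\label{hyp}\sl
Let $M$ be a connected Kobayashi-hyperbolic manifold, not necessarily homogeneous. If $n\ge6$, then $d(M)$ does not lie in the interval $[n^2-2n+9,\ n^2-2]$. If $n=5$ and $d(M)=n^2-2$, then $M$ is biholomorphic to $\BB^3\times\BB^2$.
\end{corollary}

\pf Take $G=\Aut(M)^0$. For $n\ge6$, every manifold that Theorem \ref{explicit} gives in this interval contains a copy of $\CC$, so it is not hyperbolic.

For $n=5$ and $d_G=23$, Theorem \ref{main} gives either $k=4$, $\dim C=0$, or $k=3$, $\dim C=9$. In the first case $M\simeq\CC^4\times F$, which is not hyperbolic. In the second, $F$ is a hyperbolic surface with $d_K=8$, so $(F,K)$ is $(\BB^2,\Aut(\BB^2))$ by Kaup's theorem. This group is simple, so its normal subgroup $\varphi_\RR$ is trivial. Then $M\simeq X\times\BB^2$, and hyperbolicity forces $X=\BB^3$.\qed

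\section{The possible values of $d_G$}

Call $(m,d)$ {\it basic} if $(m,d)=(1,1)$, or if $m\ge1$ and $d\in\{m^2+2m-1,\ m^2+2m\}$, or if $m\ge2$ is even and $d\in\{m(m+5)/2,\ m(m+5)/2+1\}$. Let $\cS(n)$ be the set of all sums $d_1+\dots+d_r$, $r\ge0$, with each $(m_i,d_i)$ basic and $m_1+\dots+m_r\le n$.

\begin{theorem}\label{dims}\sl
For every $n$, there is a pair $(M,G)$ with $\dim M=n$ and $d_G=d$ if and only if $d\in\cS(n)$. In particular, every integer $d$ with $0\le d\le n^2/2+2n$ occurs.
\end{theorem}

\pf Each basic $(m,d)$ is realized on $\CC^m$, either by the real translations of $\CC$ or by $H\ltimes\CC^m$ with $H$ one of $SU_m$, $U_m$, $Sp_{m/2}$, $e^{i\RR}Sp_{m/2}$. Products of these, with one more factor on which the group acts trivially, realize all of $\cS(n)$. We have $\cS(0)=\{0\}$ and
\begin{equation}\label{low}
\cS(1)=\{0,\dots,3\},\quad\cS(2)=\{0,\dots,8\},\quad\cS(3)=\{0,\dots,11,14,15\}.
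\end{equation}

We show by induction that $\cS(n)$ contains every integer $d$ with $0\le d\le n^2/2+2n$. By (\ref{low}) we may assume that $n\ge4$ and $d\ge2$. Let $x\ge2$ be the largest integer with $x^2\le d+2$. Put $k:=x-1$, $l:=n-k$ and $e:=d+2-x^2$. Since $d+2\le(n+2)^2/2$, we have $l\ge0$ and
$$
0\le e\le2x,\qquad e\le\frac{(x+l+1)^2}{2}-x^2=(l+1)^2-\frac{(x-l-1)^2}{2}.
$$
Using the first bound when $x\le2l$ and the second when $x\ge2l+1$, we obtain
$$
e\le\max\bigl(4l,\ l^2/2+2l+1\bigr).
$$
If $e=0$, then $d=k^2+2k-1\in\cS(n)$. If $e\ge1$, then $e-1\in\cS(l)$, by (\ref{low}) for $l\le3$ and by induction for $l\ge4$. Hence $d=(k^2+2k)+(e-1)\in\cS(n)$.

It remains to show that $d_G\in\cS(n)$ for every pair, and we again use induction. For $n\le3$ this follows from (\ref{low}), the bound $d_G\le n^2+2n$, and Theorem 1.1 of \cite{I3}, which excludes $d_G=12,13$ for $n=3$. Let $n\ge4$. By the above we may assume that $d_G>n^2/2+2n$ and apply Theorem \ref{main}. In case (ii), $(n,d_G)$ is basic. In case (i), (\ref{CK}) shows that $d_G-d_K$ is $k^2+2k-1$ or $k^2+2k$, while $d_K\in\cS(n-k)$ by induction.\qed

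\medskip
For example, the possible dimensions are $0,\dots,27,34,35$ for $n=5$, and $0,\dots,38,47,48$ for $n=6$.

\begin{remark}\rm
The leading term of the bound in Theorem \ref{main} is optimal. For $n\ge5$ the quadric in $\CC\PP^{n+1}$ carries an action of a group with Lie algebra $\mathfrak{so}_{n+2}$, of dimension $n^2/2+3n/2+1$. This algebra is simple and is not a quotient of any of the algebras $\fn$. On the other hand, the image of $\fn$ is a non-zero ideal in the Lie algebra of every $G_{\cD}$. So the quadric falls under neither case of the theorem. We also note that for $n\le4$ and $d_G\le n^2$ our classification covers only the actions to which Theorem \ref{str} applies.
\end{remark}

\end{document}
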